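\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}^{\mathrm{GIT}}}
\newcommand{\mexp}{\widetilde{\alpha}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
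\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\title{The GIT Boundary of Hypersurfaces\\ in Every Degree and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the irreducible components of the strictly semistable boundary of
the GIT moduli space of hypersurfaces of degree $d$ in $\PP^n$, for all
$n\geq1$ and $d\geq3$. A hyperplane through the barycenter of the simplex of
exponents is called balanced if the exponents lying on it surround the
barycenter. For $d\geq4$ the components correspond bijectively to the balanced
hyperplanes up to permutation of the coordinates. For cubics, two classes of
hyperplanes give one exceptional component, and nothing else changes.

On every other component the general closed orbit has connected stabilizer
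$\Gm$, and we give the dimension and the normalization of the component. The
general closed orbit of every component has minimal exponent $(n+1)/d$. We find
the points where this value is attained and the weights of all isolated
singularities. For fixed $n\geq2$ the number of components has order
$d^{n(n-1)}$. This extends Shibata's classification for quintic threefolds,
with no case-by-case computation. An example among sextic threefolds shows that
maximal supports, which index the components in the quintic case, do not do so
in general.
\end{abstract}

\section{Introduction}

\subsection*{The problem and the classification}

Fix $n\geq1$ and $d\geq3$, and put
\[
 N:=n+1,\qquad V:=\langle x_0,\ldots,x_n\rangle_\C,\qquad
 W:=\Sym^dV,\qquad G:=\SL(V).
\]
A nonzero $f\in W$ defines a possibly nonreduced hypersurface $X_f\subset\PP^n$.
Let $\pi:\PP(W)^{ss}\to\M$ be the GIT quotient by $G$. The strictly semistable
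locus and the \emph{GIT boundary} are
\[
 \Sigma^{ss}:=\PP(W)^{ss}\setminus\PP(W)^s,\qquad
 \partial\M:=\pi(\Sigma^{ss}).
\]
For $(n,d)=(4,5)$, Shibata \cite{Shi26a} showed that $\partial\M$ has
twenty-one irreducible components and described the general closed orbit of
each. We determine the components for every $(n,d)$. Nothing is lost by assuming
$d\geq3$, since for $d\leq2$ the quotient has at most one point.

Write $|w|:=\sum_iw_i$ for $w\in\R^N$, and let $\one:=(1,\ldots,1)$. The set of
exponents and its barycenter are
\[
 I:=\{u\in\Z_{\geq0}^N\mid |u|=d\},\qquad \eta:=\tfrac dN\one .
\]
A nonzero $r\in\Z^N$ with $|r|=0$ defines a one-parameter subgroup
$\lambda_r(t)\cdot x_i=t^{r_i}x_i$ of the diagonal torus $T\subset G$, with
image $H_r$. Let $I(r)_{=0}$ and $I(r)_{\geq0}$ consist of the $u\in I$ with
$r\cdot u=0$ and $r\cdot u\geq0$, respectively. Put
\[
 Z(r):=W^{H_r}=\langle x^u\mid u\in I(r)_{=0}\rangle,\qquad
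 \Theta_r:=\pi\bigl(\PP(Z(r))\cap\PP(W)^{ss}\bigr).
\]

\begin{definition}
A primitive $r\in\Z^N$ with $|r|=0$ is \emph{balanced} if $I(r)_{=0}$ spans the
hyperplane $r^\perp\subset\R^N$ and $\eta$ lies in the relative interior of
$\Conv I(r)_{=0}$. Two vectors are \emph{equivalent} if they agree up to a
permutation of the entries and an overall sign. A balanced vector is
\emph{exceptional} if $d=3$ and it is equivalent to
\[
 (2,-1,-1,0,\ldots,0)\qquad\text{or}\qquad(1,-1,0,\ldots,0).
\]
\end{definition}

Given $r$, let $m(c)$ be the number of its entries equal to $c$. Let $r_+>0$ and
$r_-<0$ be its largest and smallest entries, and set
\[
 J_\pm:=\{i\mid r_i=r_\pm\},\qquad
 \Pi_\pm:=\{x_i=0\text{ for all }i\notin J_\pm\}\subset\PP^n .
\]
We write $\mexp_p(X)$ for the local minimal exponent of a hypersurface, and
$\mexp(X)$ for its minimum over $p\in X$.

\begin{theoremA}[The boundary in every degree and dimension]
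Let $n\geq1$ and $d\geq3$.
\begin{enumerate}
\item The irreducible components of $\partial\M$ are exactly the sets $\Theta_r$
with $r$ balanced. Two balanced vectors give the same component if and only if
they are equivalent or both exceptional.

\item Let $r$ be balanced and not exceptional. A general $f\in Z(r)$ is
polystable, and $\Stab_G([f])^\circ=H_r$. The normalization of $\Theta_r$ is
$\PP(Z(r))/\!/\Norm_G(H_r)$, and
\[
 \dim\Theta_r=\#I(r)_{=0}+1-\sum_c m(c)^2 .
\]

\item For $r$ and $f$ as in \textup{(2)}, one has $\mexp(X_f)=(n+1)/d$. This
value is attained exactly on $E_+\sqcup E_-$, where
$E_\pm:=\Sing(X_f)\cap\Pi_\pm$ is a nonempty smooth irreducible complete
intersection of $m(-(d-1)r_\pm)$ hypersurfaces of degree $d-1$ in $\Pi_\pm$.

The hypersurface $X_f$ has at most two isolated singular points. Such a point
is a zero-dimensional $\Pi_\pm$, and its local equation is weighted homogeneous
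of degree one for the positive weights $(r_\pm-r_j)/(dr_\pm)$, $j\notin J_\pm$.

\item Let $d=3$ and $n\geq2$. The exceptional vectors give one component, of
dimension $\binom{n-2}{3}$. Its general closed orbit is that of
\[
 x_0x_1x_2+C(x_3,\ldots,x_n)
\]
with $C$ a general cubic. The connected stabilizer is a two-dimensional torus.
There are three singular points, each of minimal exponent $(n+1)/3$.

\item For each $n\geq2$ there are constants $a_n,b_n>0$ such that, for all large
$d$, the number of components lies between $a_nd^{n(n-1)}$ and $b_nd^{n(n-1)}$.
\end{enumerate}
\end{theoremA}

For given $(n,d)$, listing the balanced vectors is a finite problem in convex
geometry. Theorem~A reads off the components from that list. It does not
describe the transverse analytic types along positive-dimensional singular
strata, which \cite{Shi26a} computes for quintic threefolds.

\subsection*{Proof map for Theorem~A}

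Proposition~\ref{prop:cover} shows that the balanced families cover the
boundary. The main step is Theorem~\ref{thm:closed}: if $r$ is not exceptional
and $f\in Z(r)$ is general, then a one-parameter subgroup that commutes with
$H_r$ and has a limit at $f$ lies in $H_r$. Item~(2) follows in
Propositions~\ref{prop:stabilizer} and~\ref{prop:dimension}. Item~(4) is
Proposition~\ref{prop:exceptional}, and item~(1) is
Theorem~\ref{thm:components}. Item~(3) consists of
Propositions~\ref{prop:extremal} and~\ref{prop:isolated}, and item~(5) is
Proposition~\ref{prop:count}.

\subsection*{Why the general weight-zero form has a closed orbit}

When $r$ has repeated entries, a one-parameter subgroup commuting with $H_r$
need not be diagonal. In coordinates that diagonalize it, the coefficients of
$f$ are no longer general. We therefore need a consequence of generality that
does not depend on coordinates. We use the strict inequality
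\[
 \mexp_p(X_f)>\frac{n+1}{d}\qquad\text{for }p\notin\Pi_+\sqcup\Pi_- .
\]
An additional one-parameter subgroup produces a linear subspace of $X_f$ on
which every singular point violates this inequality. Those singular points must
then lie in $\Pi_+\sqcup\Pi_-$, and semistability forces them to meet both
pieces. They are cut out by so few equations that they form a connected set,
except in one configuration with $d=3$. That configuration gives the exceptional
component.

\subsection*{Relation to earlier work and organization of the paper}

Explicit descriptions of the boundary are known for particular $(n,d)$,
including plane sextics \cite{Sha80}, cubic threefolds \cite{Yok02} and cubic
fourfolds \cite{Laz09}. Cubic fivefolds are studied in \cite{Shi14}, and quintic
threefolds in \cite{Lak10,Shi26a}. Algorithms for the maximal nonstable supports
and the torus-polystable supports are given in \cite{GMMS26}.

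The closest result for general $(n,d)$ is due to Shibata \cite{Shi26b}. He
covers the boundary by the weight-zero families of the maximal strictly
semistable supports. He then proves that a general point of each component has
a weight-zero representative of minimal exponent $(n+1)/d$. That paper does not
decide which members of the cover are components, and it explicitly makes no
claim that the representatives are polystable. Theorem~A identifies the
components and their general closed orbits. Section~\ref{sec:comparison} shows
that a member of the cover need not be a component, and that its general form
need not be polystable.

Several ideas come from these sources. Testing stability with the minimal
exponent is due to Park \cite{Par25}. The non-strict bound in
Proposition~\ref{prop:lower}(a) is the argument of \cite{Shi26b}, which rests on
\cite{MP20b,How01}. Reduction to weight zero, and the separation of components
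by their stabilizers, follow \cite{Shi26a}. The count in
Section~\ref{sec:count} is a version for lattice cosets of a theorem of
B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT01}.

Sections~\ref{sec:numerical} and~\ref{sec:families} contain the convex geometry
and the covering statement. Section~\ref{sec:exponents} estimates minimal
exponents, and Section~\ref{sec:closed} constructs the closed orbits.
Section~\ref{sec:components} proves the component theorem.
Sections~\ref{sec:isolated} and~\ref{sec:count} treat isolated singularities and
the number of components. Section~\ref{sec:comparison} returns to maximal
supports and to quintic threefolds.

\section{Numerical criterion and balanced weights}
\label{sec:numerical}

\subsection{Numerical criterion}

Given a basis $y_0,\ldots,y_n$ of $V$ and $w\in\R^N$, let $\ord_wf$ be the least
value of $w\cdot u$ over the monomials $y^u$ occurring in $f$. By the
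Hilbert--Mumford criterion, a nonzero $f$ is semistable if and only if
\begin{equation}\label{eq:HM}
 \ord_wf\leq\frac dN|w|\qquad\text{for every basis and every }w\in\R^N.
\end{equation}
Both sides are continuous and positively homogeneous in $w$, and they change by
the same amount when a multiple of $\one$ is added. So it suffices to test
\eqref{eq:HM} on vectors of positive integers.

A nonzero $f$ is \emph{polystable} if $G\cdot f$ is closed in $W$. We use the
following standard facts \cite{MFK94,PV94}.
\begin{itemize}
\item[(G1)] The map $\pi$ sends closed invariant sets to closed sets. Each fiber
contains exactly one polystable orbit. If $f$ is semistable, every point of
$\overline{G\cdot f}$ is semistable and has the same image as $f$, and the
stabilizers of $f$ and $[f]$ have the same identity component.
\item[(G2)] If an orbit of a reductive group in a representation is not closed,
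then some one-parameter subgroup carries any given point of it to a limit
outside it. A point with closed orbit has reductive stabilizer.
\item[(G3)] (Luna \cite{Lun75}.) Let $H\subset G$ be a torus and $f\in W^H$. Then
$G\cdot f$ is closed if and only if the orbit of $f$ under the centralizer
$C_G(H)$ is closed. The morphism $W^H/\!/\Norm_G(H)\to W/\!/G$ is finite.
\end{itemize}
We write $L_r:=C_G(H_r)$. This group is block diagonal, of dimension
$\sum_cm(c)^2-1$.

\subsection{Balanced weights}

Call $S\subset I$ \emph{positive} if $\eta=\sum_{u\in S}c_uu$ with all $c_u>0$.
Then $\sum c_u=1$, so this says that $\eta$ is in the relative interior of
$\Conv S$. A nonzero form has closed $T$-orbit exactly when its support is
positive. A primitive $r$ is balanced as soon as some positive subset of
$I(r)_{=0}$ spans $r^\perp$. There are finitely many balanced vectors, because
$I$ is finite.

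\begin{lemma}\label{lem:rigid}
Let $r$ be balanced and $w\in\R^N$. If $w\cdot u\geq w\cdot\eta$ for all
$u\in I(r)_{=0}$, then $w\in\R\one+\R r$.
\end{lemma}

\begin{proof}
Since $I(r)_{=0}$ is positive, all these inequalities are equalities. Hence
$w-\frac{|w|}{N}\one$ is orthogonal to $I(r)_{=0}$, which spans $r^\perp$.
\end{proof}

\begin{lemma}\label{lem:extend}
A positive set $S$ that does not span $\R^N$ is contained in $I(r)_{=0}$ for
some balanced $r$.
\end{lemma}

\begin{proof}
Suppose that the span of $S$ has dimension at most $N-2$. Then it misses some
$e_i-e_j$, where the $e_i$ are the standard basis vectors. All entries of $\eta$
are positive, so there are $u,u'\in S$ with $u_j>0$ and $u'_i>0$. The points
\[
 u+e_i-e_j\qquad\text{and}\qquad u'-e_i+e_j
\]
lie in $I$ and have sum $u+u'$. Adding them to $S$ therefore keeps it positive,
and it raises the dimension of the span by exactly one. Repeat until the span is
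a hyperplane. This hyperplane contains $\eta$, so its primitive normal $r$ has
$|r|=0$ and is balanced.
\end{proof}

\begin{lemma}\label{lem:three}
Let $d=3$. A balanced vector with at most three nonzero entries is exceptional.
The vector $(2,-1,-1,0,\ldots,0)$ is balanced for $n\geq2$, and
$(1,-1,0,\ldots,0)$ is balanced for $n\geq3$.
\end{lemma}

\begin{proof}
The case of two nonzero entries is clear. With three, we may assume that
$r=(p+q,-p,-q,0,\ldots,0)$ with $p,q>0$. If $p\neq q$, the only cubic monomial of
weight zero that involves $x_0$, $x_1$ or $x_2$ is $x_0x_1x_2$. Then
$I(r)_{=0}$ spans a space of dimension $N-2$, so $r$ is not balanced. Hence
$p=q=1$.

For $(2,-1,-1,0,\ldots,0)$, the monomials $x_0x_1^2$, $x_0x_2^2$ and $x_j^3$
($j\geq3$) give a positive set spanning $r^\perp$. For $(1,-1,0,\ldots,0)$ and
$n\geq3$, the monomials $x_0x_1x_j$ and $x_j^3$ ($j\geq2$) do so.
\end{proof}

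\section{Boundary families and the covering by balanced weights}
\label{sec:families}

For any nonzero $r\in\Z^N$ with $|r|=0$, put
\[
 W_{\geq0}(r):=\langle x^u\mid u\in I(r)_{\geq0}\rangle,\qquad
 Y_r:=\bigl(G\cdot\PP(W_{\geq0}(r))\bigr)\cap\PP(W)^{ss}.
\]
Let $P_r$ be the parabolic subgroup of those $g\in G$ for which
$\lim_{t\to0}\lambda_r(t)g\lambda_r(t)^{-1}$ exists. It preserves
$W_{\geq0}(r)$, and $G/P_r$ is complete. Hence $Y_r$ is closed in
$\PP(W)^{ss}$. There are finitely many sets $Y_r$, each empty or irreducible. By
the Hilbert--Mumford criterion their union is $\Sigma^{ss}$.

\begin{lemma}\label{lem:theta}
One has $\Theta_r=\pi(Y_r)$. Thus $\Theta_r$ is a closed subset of
$\partial\M$, and it is irreducible if nonempty. A point of $\M$ lies in
$\Theta_r$ if and only if its polystable orbit meets $\PP(Z(r))$. Equivalent
vectors give the same $\Theta_r$.
\end{lemma}

\begin{proof}
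The limit of $f\in W_{\geq0}(r)$ under $\lambda_r$ lies in $Z(r)$. So the first
two assertions follow from (G1). If $f\in Z(r)$ is semistable, then
$\overline{L_r\cdot f}\subset Z(r)$ contains a closed $L_r$-orbit. Its points are
polystable by (G3) and have the same image as $f$. This gives the third
assertion. The last holds because equivalent vectors define conjugate tori.
\end{proof}

\begin{proposition}\label{prop:cover}
The boundary $\partial\M$ is the union of the $\Theta_r$ with $r$ balanced.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:theta}, a boundary point is the image of a semistable
$f\in Z(s)$ for some $s\neq0$. Replace $f$ by a point of $\overline{T\cdot f}$
with closed $T$-orbit. Its support is positive and lies in $s^\perp$. By
Lemma~\ref{lem:extend}, $f\in Z(r)$ for a balanced $r$.
\end{proof}

\section{Minimal exponents of general forms}
\label{sec:exponents}

For a regular function $f$ on a smooth variety, $\mexp_p(f)$ is the negative of
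the largest root of the reduced Bernstein--Sato polynomial of $f$ at $p$; see
\cite{MP20a}. It is $\infty$ unless $p$ is a singular point of $\{f=0\}$. We view
forms as functions on $V^\vee\simeq\C^N$. For $p\neq0$ one has
$\mexp_p(f)=\mexp_{[p]}(X_f)$.

Given a basis $y_0,\ldots,y_n$ of $V$ and a set $J$ of indices, let
\[
 A_J:=\{y_i=0\text{ for all }i\notin J\}\subset V^\vee .
\]
We write $A_\pm$ for the cone over $\Pi_\pm$. It equals $A_{J_\pm}$ in any basis
in which $y_i$ has $\lambda_r$-weight $r_i$. We use three published results.

\begin{itemize}
\item[(M1)] Let $f_1,\ldots,f_k$ be nonzero regular functions on a smooth
irreducible variety $U$, generating an ideal $\mathfrak a$. A general linear
combination $f=\sum a_if_i$ satisfies $\mexp_p(f)\geq\lct(U,\mathfrak a)$ at every
$p\in U$.

Indeed, as a function on $U\times\C^k$, the sum $\sum a_if_i$ has minimal
exponent $\lct(U,\mathfrak a)$ \cite[Corollary~1.2]{Mus22}. Over a dense open
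subset of $\C^k$, the local minimal exponents of the fibers equal those of the
total space \cite[Theorem~1.2(ii)]{CDMO24}.

\item[(M2)] Let $\mathfrak a_S:=(x^u\mid u\in S)$ and
$O_J:=\{x_j\neq0\text{ for all }j\in J\}$. Howald's formula \cite{How01}, applied
in the variables outside $J$, gives
\[
 \lct(O_J,\mathfrak a_S)^{-1}
 =\max\Bigl\{\min_{u\in S}w\cdot u\Bigm|
 w\in\R^N_{\geq0},\ |w|=1,\ w_j=0\text{ for }j\in J\Bigr\}.
\]
The right side is read as $0$ if $J$ contains every index.

\item[(M3)] Fix any basis of $V$. Let $w\in\R_{\geq0}^N$ have zero set
$J=\{i\mid w_i=0\}$, and suppose $\ord_wf>0$. If $p\in A_J$ is a singular point
of $\{f=0\}$, then
\[
 \mexp_p(f)\leq\frac{|w|}{\ord_wf}.
\]
For positive weights and $p=0$ this is \cite[Proposition~2.1]{CDM25}. It extends
to nonnegative weights by continuity. It extends to $p\in A_J$ because
translating coordinates of weight zero does not change $\ord_wf$.
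\end{itemize}

\begin{proposition}\label{prop:lower}
Let $S\subset I$ satisfy $\eta\in\Conv S$, and let $f$ be a general form with
support $S$.
\begin{enumerate}
\item[\textup{(a)}] One has $\mexp_p(f)\geq N/d$ for all $p\in V^\vee$, and $f$ is
semistable.
\item[\textup{(b)}] If $S=I(r)_{=0}$ with $r$ balanced, then $\mexp_p(f)>N/d$ for
all $p\notin A_+\cup A_-$.
\item[\textup{(c)}] If $S=I(r)_{\geq0}$ with $r$ balanced, then $\mexp_p(f)>N/d$
for all $p\notin A_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $w\geq0$ with $|w|=1$ we have
\begin{equation}\label{eq:bary}
 \min_{u\in S}w\cdot u\leq w\cdot\eta=d/N .
\end{equation}
So (M1) and (M2), with $J=\varnothing$, give the inequality in (a). Applying
(M3) at the origin then gives \eqref{eq:HM} for all positive $w$ in every basis.
Hence $f$ is semistable.

In case (b), equality in \eqref{eq:bary} forces $w=a\one+br$, by
Lemma~\ref{lem:rigid}. The zero set of such a $w$ is empty, or it is $J_-$ with
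$b>0$, or it is $J_+$ with $b<0$. Therefore $\lct(O_J,\mathfrak a_S)>N/d$
whenever $J$ is contained in neither $J_+$ nor $J_-$. These finitely many open
sets $O_J$ cover the complement of $A_+\cup A_-$, and we apply (M1) on each.

In case (c), $S$ also contains $de_i$ for $i\in J_+$. Equality in
\eqref{eq:bary} then forces $b\geq0$ as well. The same argument applies to every
$J\not\subset J_-$.
\end{proof}

In particular, $\Theta_r$ is nonempty for every balanced $r$.

\begin{proposition}\label{prop:extremal}
Let $r$ be balanced and not exceptional, and let $f\in Z(r)$ be general. Then
$E_\pm=\Sing(X_f)\cap\Pi_\pm$ is a nonempty smooth irreducible complete
intersection of $m(-(d-1)r_\pm)$ hypersurfaces of degree $d-1$ in $\Pi_\pm$. It
is a point only if $\Pi_\pm$ is a point. One has $\mexp_p(X_f)=N/d$ on
$E_+\sqcup E_-$, and $\mexp_p(X_f)>N/d$ elsewhere.
\end{proposition}

\begin{proof}
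Since $Z(r)=Z(-r)$, it is enough to treat $E_+$. Let
$K:=\{j\mid r_j=-(d-1)r_+\}$, and put $k:=\#K$ and $m:=\#J_+$. The form $f$
vanishes on $A_+$, and so does $\partial f/\partial x_j$ for $j\notin K$. For
$j\in K$ these derivatives restrict to $k$ independently chosen general forms of
degree $d-1$ on $A_+$. Their common zero set in $\Pi_+$ is $E_+$.

A monomial of weight zero that contains $x_j$, with $j\in K$, has its other
$d-1$ factors indexed by $J_+$. So the vector
\[
 s:=\sum_{i\in J_+}e_i-(d-1)\sum_{j\in K}e_j
\]
is nonnegative on $I(r)_{=0}$, and hence on $\eta$. This gives $m\geq(d-1)k$.

If $k=0$, then $E_+=\Pi_+$. If $k\geq1$, then $m-1-k\geq(d-2)k-1\geq0$, and
$m-1-k=0$ only for $(d,k,m)=(3,1,2)$. In that case $|s|=0$, so
Lemma~\ref{lem:rigid} makes $r$ proportional to $s$, and $r$ would be
exceptional. Thus for $k\geq1$ the set $E_+$ is a general complete intersection
of positive dimension. It is therefore smooth and irreducible.

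The vector $w=r_+\one-r$ is nonnegative with zero set $J_+$. It has $|w|=Nr_+$
and $\ord_wf=dr_+$. By (M3), $\mexp_p(X_f)\leq N/d$ on $E_+$.
Proposition~\ref{prop:lower} gives the remaining assertions.
\end{proof}

For each balanced $r$ we fix a dense open subset $U_r\subset Z(r)$ with the
following properties. The conclusions of Proposition~\ref{prop:lower}(a),(b)
hold on it. So do those of Proposition~\ref{prop:extremal}, if $r$ is not
exceptional. If some $r_i$ vanish, the part of $f$ involving only those
variables is a nonsingular form. These conditions are preserved by $L_r$ and by
scalars, so we may take $U_r$ invariant under both.

\section{The closed-orbit families}
\label{sec:closed}

\subsection{The connectedness argument}

In this subsection $r$ is balanced, $f\in U_r$, and $y_0,\ldots,y_n$ is any basis
of $V$ in which $y_i$ has $\lambda_r$-weight $r_i$. Call $w\in\R^N_{\geq0}$
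\emph{critical} if
\[
 \ord_wf=1,\qquad |w|=N/d,
\]
and the zero set of $w$ is contained in neither $J_+$ nor $J_-$.

\begin{lemma}\label{lem:key}
Suppose that $w$ is critical. Then $d=3$, and $w$ has exactly two zero entries
$w_a,w_b$. Exactly one entry $w_c$ equals $1$, and all other entries lie in
$(0,1)$. The monomial $y_ay_by_c$ occurs in $f$.
\end{lemma}

\begin{proof}
Since $f$ is semistable, \eqref{eq:HM} gives
\begin{equation}\label{eq:minimal}
 \ord_{w'}f\geq1\quad\Longrightarrow\quad|w'|\geq|w| .
\end{equation}
Lowering an entry $w_i>1$ to $1$ would contradict this, so all $w_i\leq1$. Put
\[
 J:=\{i\mid w_i=0\},\quad K:=\{j\mid w_j=1\},\quad m:=\#J,\quad k:=\#K .
\]
For $j\in K$, the terms of $f$ that have $w$-weight $1$ and contain $y_j$ add up
to $y_jg_j$. Here $g_j$ is a form of degree $d-1$ in the variables indexed by
$J$. It is nonzero, since otherwise $w_j$ could be lowered slightly, against
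\eqref{eq:minimal}. Let $B\subset A_J$ be the common zero set of the $g_j$.

\smallskip\noindent
\emph{Step 1: for every $v\in\R^J_{\geq0}$,}
\begin{equation}\label{eq:perturb}
 \sum_{j\in K}\ord_vg_j\leq|v| .
\end{equation}
For small $\epsilon>0$, define $w'$ by $w'_i=\epsilon v_i$ on $J$, by
$w'_j=1-\epsilon\ord_vg_j$ on $K$, and by $w'_i=w_i$ elsewhere. Monomials of $f$
with $w$-weight greater than $1$ keep weight greater than $1$. A monomial of
$w$-weight $1$ either contains no variable indexed by $K$ or occurs in some
$y_jg_j$. In both cases its weight does not drop. So $\ord_{w'}f\geq1$, and
\eqref{eq:minimal} gives \eqref{eq:perturb}. Taking all $v_i=1$, we obtain
\begin{equation}\label{eq:km}
 (d-1)k\leq m .
\end{equation}

\smallskip\noindent
\emph{Step 2: $B\subset A_+\cup A_-$.}
The form $f$ vanishes on $A_J$. The restriction of $\partial f/\partial y_j$ to
$A_J$ is $g_j$ for $j\in K$, and it is zero for all other $j$. So every $p\in B$
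is a singular point. By (M3), $\mexp_p(f)\leq N/d$. Now apply
Proposition~\ref{prop:lower}(b).

\smallskip\noindent
\emph{Step 3: $B$ is contained in neither $A_+$ nor $A_-$.}
Suppose that $B\subset A_+$, and put $v_i:=r_+-r_i$ for $i\in J$. Then $v\geq0$,
and $v\neq0$ because $J\not\subset J_+$. Each $g_j$ has degree $d-1$ and
$\lambda_r$-weight $-r_j$, so it is homogeneous for $v$.

For $t>0$ let $J_t:=\{i\in J\mid v_i=t\}$. Since $A_{J_t}\cap A_+=0$, the $g_j$
have no common zero on $A_{J_t}\setminus\{0\}$. Hence at least $\#J_t$ of them
are not identically zero on $A_{J_t}$, and each of these has $v$-weight
$(d-1)t$. Different values of $t$ therefore give disjoint sets of forms. Summing
over $t$ yields
\[
 \sum_{j\in K}\ord_vg_j\geq(d-1)|v|>|v|,
\]
which contradicts \eqref{eq:perturb}. For $A_-$, replace $r$ by $-r$.

\smallskip\noindent
\emph{Step 4.}
By Steps 2 and 3, $\PP(B)$ lies in $\Pi_+\sqcup\Pi_-$ and meets both pieces. It
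is therefore disconnected. The common zero set of at most $m-2$ forms of equal
degree in $\PP^{m-1}$ is always connected; apply \cite[Theorem~3.3.3]{Laz04} to a
Veronese embedding. Hence $2\leq m\leq k+1$. With \eqref{eq:km}, this forces
$d=3$, $k=1$ and $m=2$.

Write $J=\{a,b\}$ and $K=\{c\}$. The plane $A_J$ meets both $A_+$ and $A_-$
nontrivially, so the two intersections are its coordinate axes. The nonzero
quadric $g_c$ vanishes on both axes, and is therefore a multiple of $y_ay_b$.
\end{proof}

\begin{lemma}\label{lem:cubic}
If a critical vector exists, then $r$ is exceptional.
\end{lemma}

\begin{proof}
Let $w,a,b,c$ be as in Lemma~\ref{lem:key}, and let $R$ be the set of the other
$N-3$ indices. We first prove the following claim.

\smallskip\noindent
\emph{Let $s\in\R^N$ be supported on $R$, with $|s|=0$. If $s\cdot u\geq0$ for
every monomial $y^u$ of $f$ not divisible by $y_c$, then $s=0$.}
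\smallskip

If $s\neq0$, it has a negative entry, so there is a largest $t>0$ with
$w+ts\geq0$. Monomials divisible by $y_c$ have weight at least $1$ for $w+ts$.
The other monomials of $f$ do too, by hypothesis, and $y_ay_by_c$ has weight
exactly $1$. So $w+ts$ is critical. It has at least three zero entries, which
contradicts Lemma~\ref{lem:key}. This proves the claim.

Take first $s_i=w_i-\frac13$ for $i\in R$. Then
$|s|=(\frac N3-1)-\frac{N-3}{3}=0$. If $y^u$ occurs in $f$ and $u_c=0$, then
\[
 s\cdot u=w\cdot u-\tfrac13\sum_{i\in R}u_i\geq1-1=0 .
\]
So $w_i=\frac13$ for all $i\in R$. It follows that a monomial of $f$ not
divisible by $y_c$ has all three factors indexed by $R$.

Take next $s_i=r_i$ for $i\in R$. Since $y_ay_by_c$ occurs in $f$, we have
$r_a+r_b+r_c=0$, and so $|s|=0$. On the monomials just described,
$s\cdot u=r\cdot u=0$. By the claim, $r$ vanishes on $R$. Lemma~\ref{lem:three}
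shows that $r$ is exceptional.
\end{proof}

\subsection{Polystability}

\begin{theorem}\label{thm:closed}
Let $r$ be balanced and not exceptional, and let $f\in U_r$. If $\lambda$ is a
one-parameter subgroup of $L_r$ and $\lim_{t\to0}\lambda(t)\cdot f$ exists, then
$\lambda$ takes values in $H_r$. In particular, $f$ is polystable.
\end{theorem}

\begin{proof}
Choose a basis in which $\lambda_r$ and $\lambda$ are both diagonal, with weights
$r$ and $s$. Then $|s|=0$ and $\ord_sf\geq0$.

The points $(r_i,s_i)\in\R^2$ do not lie on one vertical line. An edge of their
lower convex hull gives $a,b\in\R$ such that
\[
 w:=s-a\one-br
\]
is nonnegative and vanishes at two indices $i,j$ with $r_i\neq r_j$. Since
$f\in Z(r)$,
\[
 \ord_wf=\ord_sf-ad\geq-ad=\tfrac dN|w| .
\]
By \eqref{eq:HM} this is an equality. If $w\neq0$, then a positive multiple of
$w$ is critical, which Lemma~\ref{lem:cubic} excludes. So $w=0$. Summing the
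entries gives $a=0$, and thus $s=br$.

By (G2), the orbit $L_r\cdot f$ is closed. By (G3), so is $G\cdot f$.
\end{proof}

\subsection{The exceptional cubic family}

\begin{proposition}\label{prop:exceptional}
Let $d=3$ and $n\geq2$. Let $F=x_0x_1x_2+C(x_3,\ldots,x_n)$, where $C$ is a
nonsingular cubic form, or $C=0$ if $n=2$. Then $F$ is polystable, with connected
stabilizer
\[
 T_2:=\{\diag(t_0,t_1,t_2,1,\ldots,1)\mid t_0t_1t_2=1\}.
\]
The hypersurface $X_F$ has three singular points, each of minimal exponent
$N/3$. For every exceptional $r$, the points $\pi([F])$ form a dense subset of
$\Theta_r$, and $\dim\Theta_r=\binom{n-2}{3}$.
\end{proposition}

\begin{proof}
The centralizer of $T_2$ preserves $\C x_0$, $\C x_1$, $\C x_2$ and
$\langle x_3,\ldots,x_n\rangle$. Suppose that one of its one-parameter subgroups
has a limit at $F$, and let $(s_0,s_1,s_2,s')$ be its weights. Then
$|s'|=-(s_0+s_1+s_2)\leq0$ and $\ord_{s'}C\geq0$. Nonsingular cubics are stable
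\cite[Proposition~4.2]{MFK94}, so $s'=0$. The subgroup thus lies in $T_2$, and $F$
is polystable by (G2) and (G3).

Consider a relation $\sum\ell_i\,\partial F/\partial x_i=0$ with linear forms
$\ell_i$. Split it by degree in $(x_0,x_1,x_2)$. The partial derivatives of $C$
form a regular sequence of quadrics, so they satisfy no relation with constant
or linear coefficients. It follows that $\ell_i=0$ for $i\geq3$, and that
$\ell_i=a_ix_i$ for $i\leq2$ with $a_0+a_1+a_2=0$. So the connected stabilizer is
$T_2$.

The singular points are the first three coordinate points. The local equation at
each has the form $uv+C$. This is an isolated weighted homogeneous singularity,
so its minimal exponent is the sum of its weights, $1+(N-3)/3=N/3$.

For $r=(2,-1,-1,0,\ldots,0)$, a general element of $Z(r)$ is
$x_0q(x_1,x_2)+C$ with $q$ nondegenerate. It is projectively equivalent to $F$.
For $r=(0,1,-1,0,\ldots,0)$, a general element of $Z(r)$ is projectively
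equivalent to $x_0x_1x_2+C'(x_0,x_3,\ldots,x_n)$ with $C'$ general. Its limit for
the weights $(2,-1,-1,0,\ldots,0)$ is $F$, with $C=C'|_{x_0=0}$. Both spaces
$Z(r)$ contain every $F$. This proves the density statement.

A projective equivalence between two forms $F$ normalizes $T_2$, so it induces
an equivalence between the cubics $C$. Hence $\dim\Theta_r$ is the number of
moduli of nonsingular cubics in $n-2$ variables. This number is
$\binom n3-(n-2)^2=\binom{n-2}{3}$.
\end{proof}

\section{Generic stabilizers and the component theorem}
\label{sec:components}

\subsection{Stabilizers and dimensions}

\begin{proposition}\label{prop:stabilizer}
If $r$ is balanced and not exceptional, and $f\in U_r$, then
$\Stab_G([f])^\circ=H_r$.
\end{proposition}

\begin{proof}
Let $R:=\Stab_G(f)^\circ$. It is reductive, since $f$ is polystable. A torus of
$R$ containing $H_r$ lies in $L_r$ and fixes $f$. By Theorem~\ref{thm:closed} it
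equals $H_r$. So $R$ has rank one, and it is either $H_r$ or semisimple.

The group $R$ preserves the set of points where $\mexp_p(X_f)=N/d$. By
Proposition~\ref{prop:extremal} this set is $E_+\sqcup E_-$. Being connected, $R$
preserves $E_+$, and hence the nonzero subspace of $A_+$ spanned by the cone over
$E_+$. The determinant on that subspace is a character of $R$. It is nontrivial
on $H_r$ because $r_+\neq0$. So $R$ is not semisimple.
\end{proof}

\begin{proposition}\label{prop:dimension}
If $r$ is balanced and not exceptional, then the natural map
\[
 \nu:\PP(Z(r))/\!/\Norm_G(H_r)\longrightarrow\Theta_r
\]
is the normalization, and $\dim\Theta_r=\#I(r)_{=0}+1-\sum_cm(c)^2$.
\end{proposition}

\begin{proof}
The source of $\nu$ is normal, and $\nu$ is finite and surjective by (G3).
Suppose that $f,f'\in U_r$ have the same image in $\M$. Both are polystable, so
$[f']=g[f]$ for some $g\in G$. By Proposition~\ref{prop:stabilizer}, $g$
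normalizes $H_r$. Thus $\nu$ is injective on the image of $U_r$, which contains a
dense open set. Hence $\nu$ is birational.

The group $L_r$ has finite index in $\Norm_G(H_r)$. So the fibers of
$\PP(U_r)\to\Theta_r$ are finite unions of $L_r$-orbits. Each orbit has dimension
$\dim L_r-1=\sum_cm(c)^2-2$. Subtract this from
$\dim\PP(Z(r))=\#I(r)_{=0}-1$.
\end{proof}

\subsection{Non-inclusion}

\begin{theorem}\label{thm:components}
Let $r$ and $s$ be balanced, with $\Theta_r\subset\Theta_s$. Then $r$ and $s$ are
equivalent or both exceptional, and $\Theta_r=\Theta_s$. The sets $\Theta_r$ with
$r$ balanced are exactly the irreducible components of $\partial\M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:theta}, the stabilizer of any polystable form over $\Theta_r$
contains a conjugate of $H_s$.

If $r$ is not exceptional, take this form in $U_r$. By
Proposition~\ref{prop:stabilizer}, $H_s$ is conjugate to $H_r$. Since $r$ and $s$
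are primitive, $\lambda_s$ is conjugate to $\lambda_r$ or to $\lambda_{-r}$.
Comparing weights on $V$ shows that $s$ is equivalent to $r$.

If $r$ is exceptional, take a form $F$ from Proposition~\ref{prop:exceptional}.
Then a conjugate of $H_s$ lies in $T_2$, so $s$ has at most three nonzero
entries. By Lemma~\ref{lem:three}, $s$ is exceptional.

In both cases $\Theta_r=\Theta_s$, by Lemma~\ref{lem:theta} or
Proposition~\ref{prop:exceptional}. So the balanced vectors give finitely many
nonempty closed irreducible sets, none properly contained in another. They cover
$\partial\M$ by Proposition~\ref{prop:cover}, and hence they are its irreducible
components.
\end{proof}

\subsection{Intersections and the strictly semistable locus}

\begin{corollary}
Two components $\Theta_r$ and $\Theta_s$ meet if and only if
\[
 \eta\in\Conv\bigl(I(r)_{=0}\cap I(s')_{=0}\bigr)
\]
for some permutation $s'$ of $s$.
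\end{corollary}

\begin{proof}
If the condition holds, then $Z(r)\cap Z(s')$ contains a semistable form, by
Proposition~\ref{prop:lower}(a). Conversely, the stabilizer of a polystable form
over a common point contains conjugates of $H_r$ and $H_s$. Conjugate both into
one maximal torus of that stabilizer, and conjugate this torus into $T$. After a
permutation of the coordinates, the form lies in $Z(r)\cap Z(s')$ for some
permutation $s'$ of $s$. It is semistable, so the convex hull of its support
contains $\eta$.
\end{proof}

Before passing to the quotient, the sign of $r$ matters.

\begin{corollary}\label{cor:upstairs}
Let $r$ be balanced and not exceptional. If $Y_r\subset Y_s$, then $s$ is a
positive multiple of a permutation of $r$. In particular, $Y_r$ is an
irreducible component of $\Sigma^{ss}$.
\end{corollary}

\begin{proof}
Let $f\in W_{\geq0}(r)$ be general, so that Proposition~\ref{prop:lower} applies
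and the weight-zero part $f_0$ lies in $U_r$. We have $[f]\in Y_s$. By the Bruhat
decomposition $G=P_r\Norm_G(T)P_s$, there are $g\in P_r$ and a permutation $s'$
of $s$ with
\[
 f':=g\cdot f\in W_{\geq0}(r)\cap W_{\geq0}(s').
\]
The limit $f'_0$ of $f'$ under $\lambda_r$ lies in $L_r\cdot f_0\subset U_r$, and
it also lies in $W_{\geq0}(s')$. Theorem~\ref{thm:closed} gives $s'=br$.

If $b<0$, then $f'=f'_0$, so $f'$ has minimal exponent $N/d$ at a nonzero point
of $A_+$. But $P_r$ preserves $A_-$, so $f'$ has minimal exponent greater than
$N/d$ outside $A_-$, as $f$ does. Hence $b>0$. The last assertion follows because
the finitely many sets $Y_s$ cover $\Sigma^{ss}$.
\end{proof}

\section{Isolated singularities}
\label{sec:isolated}

\begin{proposition}\label{prop:isolated}
Let $r$ be balanced and not exceptional, let $f\in U_r$, and let $p$ be an
isolated point of $\Sing(X_f)$. Then $\{p\}=\Pi_+$ or $\{p\}=\Pi_-$. With the
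corresponding sign, the local equation at $p$ is weighted homogeneous of degree
one for the positive weights $(r_\pm-r_j)/(dr_\pm)$, $j\notin J_\pm$.
\end{proposition}

\begin{proof}
The connected group $H_r$ fixes $p$. So there is a basis, with $y_j$ of weight
$r_j$, in which $p$ is a coordinate point, say the $i$th. We have $r_i\neq0$,
because the part of $f$ in the variables of weight zero is nonsingular. The local
equation $F:=f|_{y_i=1}$ satisfies $\xi F=F$, where
\[
 \xi:=\sum_{j\neq i}q_jy_j\partial_j,\qquad
 q_j:=\frac{r_i-r_j}{dr_i},\qquad \sum_{j\neq i}q_j=\frac Nd .
\]
We do not yet know that the $q_j$ are positive.

The germ $F$ has an isolated critical point and lies in its Jacobian ideal. By
K.~Saito's theorem \cite{Sai71}, it is weighted homogeneous of degree one in
suitable analytic coordinates, with positive weights $q'_j$. The classical
formula for such germs gives $\mexp_p(X_f)=\sum q'_j$.

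Let $\xi'$ be the Euler field of those coordinates. Then $(\xi-\xi')F=0$. The
partial derivatives of $F$ form a regular sequence, so $\xi-\xi'$ is a sum of
fields $h\,(\partial_jF\,\partial_k-\partial_kF\,\partial_j)$. Each of these has
divergence zero at $p$, because $dF(p)=0$. Hence the linear parts of $\xi$ and
$\xi'$ have the same trace, and $\mexp_p(X_f)=N/d$.

By Proposition~\ref{prop:extremal}, $p$ lies in $E_+$ or $E_-$. That set is
irreducible and $p$ is isolated, so it equals $\{p\}$. The corresponding $\Pi_\pm$
is then a point. Thus $r_i$ is the unique largest or the unique smallest entry of
$r$, and all $q_j$ are positive.
\end{proof}

\section{The number of components}
\label{sec:count}

\begin{proposition}\label{prop:count}
For fixed $n\geq2$ and large $d$, the number of irreducible components of
$\partial\M$ is bounded above and below by positive multiples of $d^{n(n-1)}$.
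\end{proposition}

\begin{proof}
An equivalence class has at most $2\cdot N!$ members. By
Theorem~\ref{thm:components} it is therefore enough to count balanced vectors.
Implied constants depend only on $n$. If $r$ is balanced, then $r^\perp$ is
spanned by $\eta$ and $n-1$ points of $I$. Since $\#I=O(d^n)$, the upper bound
follows.

For the lower bound, let $\Lambda:=\{v\in\Z^N\mid|v|=0\}$, a lattice of rank $n$.
The vectors $N(u-\eta)$, $u\in I$, lie in one coset $\Gamma\subset\Lambda$ of
$N\Lambda$. They include every $v\in\Gamma$ of Euclidean norm $\|v\|\leq d$. Put
\[
 D:=\{v\in\Gamma\mid\|v\|\leq d/n\}.
\]
For $v\in D$, the vector $-nv=v-Nv$ lies in $\Gamma$ and has norm at most $d$.
Hence any $n-1$ independent vectors of $D$ are orthogonal to a balanced vector
$r\in\Lambda$, which is unique up to sign. The set $D$ has order $d^n$ points, and
a proper subspace of $\Lambda\otimes\R$ contains $O(d^{n-1})$ of them. So there
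are at least $c\,d^{n(n-1)}$ independent $(n-1)$-tuples in $D$, where $c>0$ depends
only on $n$.

We bound the number of tuples that give one $r$. Write $r\cdot\Lambda=g\Z$ with
$g>0$. Then $g$ divides every $Nr_i$, and so it divides $N$. Hence the covolume
$\sqrt N\,\|r\|/g$ of $\Lambda\cap r^\perp$ is comparable to $\|r\|$. This lattice
has $n-1$ independent vectors of norm at most $d$, so it has a fundamental domain
of diameter $O(d)$. Comparing volumes, it has $O(d^{n-1}/\|r\|)$ points in $D$.
Therefore $r$ arises from
\[
 O\bigl((d^{n-1}/\|r\|)^{n-1}\bigr)
\]
tuples.

The sum of $\|r\|^{-(n-1)}$ over all $r\in\Lambda$ with $0<\|r\|\leq\rho$ is
$O(\rho)$. So the vectors with $\|r\|\leq\delta d^{n-1}$ account for
$O(\delta d^{n(n-1)})$ tuples. Fix $\delta>0$ so small that this is at most
$\frac c2d^{n(n-1)}$. Each remaining $r$ accounts for a bounded number of tuples,
and the lower bound follows.
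\end{proof}

\begin{example}
Let $n=2$ and $d=3k$ with $k\geq2$. A line through $\eta$ with primitive direction
$v$ is balanced exactly when $\max_i|v_i|\leq k$. Up to equivalence,
$v=(m,-a,a-m)$ with $0\leq a\leq m/2$ and $\gcd(a,m)=1$. So the boundary has
exactly
\[
 1+\frac12\sum_{m=1}^k\varphi(m)
\]
components, where $\varphi$ is Euler's function.
\end{example}

\section{Comparison with Shibata's classification}
\label{sec:comparison}

The families in \cite{Shi14,Shi26a,Shi26b} are indexed by \emph{maximal strictly
semistable supports}. These are the sets $I(r)_{\geq0}$ that are maximal under
inclusion and whose convex hull contains $\eta$. If $r$ is balanced and
$I(r)_{\geq0}\subset I(s)_{\geq0}$, then Lemma~\ref{lem:rigid} shows that $s$ is a
positive multiple of $r$. So every balanced vector gives such a support.

\paragraph*{Quintic threefolds.}
For $(n,d)=(4,5)$, Shibata \cite{Shi26a} finds thirty-eight maximal supports up
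to permutation. Their normals form twenty-one equivalence classes, and he proves
that there are twenty-one boundary components. By Theorem~A(1), all thirty-eight
normals are therefore balanced. Corollary~\ref{cor:upstairs} then sharpens his
covering statement: \emph{the strictly semistable locus of quintic threefolds has
exactly thirty-eight irreducible components.}

His stabilizers, dimensions and weight systems are instances of
Theorem~A(2),(3). For example, $r=(1,0,0,0,-1)$ gives dimension $34+1-11=24$. The
vector $r=(36,1,-4,-9,-24)$ gives the weights $(7,8,9,12)/36$ at $\Pi_+$.

\paragraph*{Maximal supports that give no component.}
In general, a maximal strictly semistable support need not come from a balanced
vector.

\begin{proposition}\label{prop:sextic}
Let $(n,d)=(4,6)$ and $r=(10,1,-1,-5,-5)$. Then $I(r)_{\geq0}$ is a maximal
strictly semistable support, and $I(r)_{=0}$ spans $r^\perp$. However, $\Theta_r$
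is not a component of $\partial\M$, and a general $f\in Z(r)$ is not polystable.
\end{proposition}

\begin{proof}
Let $s:=(8,1,-1,-4,-4)$. For $u\in I$ put
\[
 a:=u_1-u_2,\qquad b:=2u_0-u_3-u_4,\qquad k:=u_1+u_2 .
\]
Then $r\cdot u=a+5b$ and $s\cdot u=a+4b$. Also $-k\leq a\leq k$, with
$a\equiv k\pmod2$ and $b\equiv k\pmod3$. If $b\neq0$, then $k\leq5$.

We claim that $I(r)_{\geq0}=I(s)_{\geq0}$. The conditions $a+5b\geq0$ and
$a+4b\geq0$ clearly agree unless $b=\pm1$. If $b=1$, then $k\in\{1,4\}$ and both
hold. If $b=-1$, then $k\in\{2,5\}$, so $a\neq4$ and they agree again. Call the
common support $S$.

The exponents of $x_1^3x_2^3$, $x_0^2x_3^4$ and $x_0^2x_4^4$ are independent, have
$a=b=0$, and form a positive set. Hence $\eta\in\Conv S$. If
$S\subset I(t)_{\geq0}$ with $t\neq0$ and $|t|=0$, then $t$ is orthogonal to these
three exponents, so $t=\alpha r+\beta s$. The monomials $x_1^5x_3$ and
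$x_0x_2^4x_3$ have $(r,s)$-weights $(0,1)$ and $(1,0)$. This gives
$\alpha,\beta\geq0$, and so $I(t)_{\geq0}=S$. Thus $S$ is maximal. The exponent of
$x_1^5x_3$ and the three exponents above span $r^\perp$.

Since $I(r+s)_{\geq0}=S$, Lemma~\ref{lem:theta} gives $\Theta_r=\Theta_{r+s}$.
Moreover $Z(r+s)=Z(r)\cap Z(s)$. So every polystable form over $\Theta_r$ is fixed
by a two-dimensional torus. By Theorem~A(1),(2), $\Theta_r$ is not a component.

Finally,
\[
 Z(r)=\C x_1^3x_2^3\ \oplus\ x_0^2\Sym^4\langle x_3,x_4\rangle\ \oplus\
 x_1^5\langle x_3,x_4\rangle ,
\]
and $L_r$ preserves each summand. The limit under $\lambda_s$ kills the third
summand. So a general $L_r$-orbit in $Z(r)$ is not closed, and (G3) applies.
\end{proof}

\paragraph*{Automatic polystability.}
The revised version of \cite{Shi14} conjectures that the weight-zero limit of a
general form with maximal strictly semistable support has closed orbit.
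Theorem~\ref{thm:closed} proves this whenever the normal is balanced and not
exceptional. Neither hypothesis can be dropped. For the first, see
Proposition~\ref{prop:sextic}. For the second, take $d=3$, $n\geq3$ and
$r=(0,1,-1,0,\ldots,0)$. The degeneration in the proof of
Proposition~\ref{prop:exceptional} takes place inside $L_r$ and turns the
nonsingular cubic $C'$ into a cone. So a general form in $Z(r)$ is not
polystable.

\end{document}
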